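\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\step}[2]{\medskip\noindent #1)\quad{\em #2}}
\numberwithin{equation}{section}

\begin{document}
\title[Martingale constants with few steps]{Computing martingale type, cotype and UMD constants with few steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By \emph{N.~Tomczak-Jaegermann, Computing 2-summing norm with few vectors, Ark.\ Mat., 17, 1979}, the Gaussian type 2 and cotype 2 constants of a $d$-dimensional normed space are attained, up to an absolute factor, on $d$ vectors. We prove the corresponding theorem for martingales, for all exponents: the martingale type and cotype constants are attained, up to an absolute factor, on dyadic martingales with $d$ steps. This order is optimal. We also show that $O(d^2/\eta^4)$ steps give the UMD constant within a factor $1+\eta$, and we find the exact first order error of the $n$-step constant in Burkholder's inequality.
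\end{abstract}
\maketitle

\section{Introduction}

This paper bounds the length of the martingales that are needed to compute the martingale constants of a finite-dimensional normed space. All spaces are real. Let $\eps_1,\eps_2,\dots$ be independent uniform signs and $(\F_k)$ their filtration. A \emph{dyadic martingale of length $n$} in a normed space $X$ is a sequence
\[
f_k=\xi_0+\sum_{j=1}^k\eps_j\xi_j,\qquad 0\le k\le n,
\]
where $\xi_0\in X$ and each $\xi_j$ is an $\F_{j-1}$-measurable $X$-valued random variable. Let $u:X\to Y$ be a bounded linear operator, and let $1<p\le2\le q<\infty$ be conjugate exponents. We denote by $T_p^{(n)}(u)$ and $C_q^{(n)}(u)$ the least constants such that, for all these martingales,
\[
\|uf_n\|_{L^p(Y)}\le T_p^{(n)}(u)\Big(\sum_{k=0}^n\E\|\xi_k\|^p\Big)^{1/p},\qquad
\Big(\sum_{k=0}^n\E\|u\xi_k\|^q\Big)^{1/q}\le C_q^{(n)}(u)\|f_n\|_{L^q(X)}.
\]
The \emph{martingale type} and \emph{cotype constants} are $T_p(u)=\sup_nT_p^{(n)}(u)$ and $C_q(u)=\sup_nC_q^{(n)}(u)$. When $u$ is the identity we write $X$ in place of $u$. By Pisier's theorem \cite{Pis75}, these constants govern the $p$-smooth and $q$-convex renormings of $X$. His argument also shows that they change by at most an absolute factor if arbitrary filtrations are allowed.

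For any $1<p<\infty$, let $\beta_p^{(n)}(X)$ be the least constant such that
\begin{equation}\label{eq:umd}
\|g_n\|_{L^p(X)}\le\beta_p^{(n)}(X)\|f_n\|_{L^p(X)},\qquad g_k=\theta_0\xi_0+\sum_{j=1}^k\theta_j\eps_j\xi_j,
\end{equation}
for all predictable signs $\theta_j$. This is the unconditional constant of the first $2^n$ Haar functions in $L^p(X)$. The supremum $\beta_p(X)=\sup_n\beta_p^{(n)}(X)$ is the \emph{UMD constant}; see \cite[Section 4.2]{HNVW}.

Each finite $n$ gives a lower bound for these constants. The problem is to say how large $n$ must be, in terms of the dimension $d$ alone, for it to give an upper bound as well.

For independent increments the problem is classical. Answering a question of Figiel, Tomczak-Jaegermann \cite{TJ79} proved that $d$ vectors determine the 2-summing norm of a rank $d$ operator up to an absolute factor. She deduced the same for the Gaussian type 2 and cotype 2 constants. Other exponents are treated in \cite{KT81,DJ93,JS94}.

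For martingales, the constants of fixed length are studied systematically in \cite{PW98,Wen97,Wen02}, mainly through their growth in $n$ and their mutual comparison. Compactness of the set of $d$-dimensional spaces shows that some length $n(d)$ suffices, but gives no estimate. We know of no earlier explicit bound on $n(d)$ for any of the three constants. The same question arises in online linear optimisation. There, martingale type describes the minimax regret after a supremum or a limit over all horizons has been taken \cite{SST11,GSJ24}, and one would like to know from which horizon onwards the description is accurate.

In Section \ref{sec:main} we prove that $d$ steps suffice for martingale type and cotype, and that this order cannot be lowered. Section \ref{sec:cons} derives the consequence for the minimax regret, gives a polynomial bound for the UMD constant, and finds the exact convergence rate in the scalar case.

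\section{Main result}\label{sec:main}

The following theorem solves the problem for type and cotype. In this section $1<p\le2$ and $1/p+1/q=1$.

\begin{theo}\label{theo:main}
For every bounded operator $u$ of rank $d\ge1$,
\[
T_p^{(d)}(u)\le T_p(u)\le C\,T_p^{(d)}(u),\qquad C_q^{(d)}(u)\le C_q(u)\le C\,C_q^{(d)}(u),
\]
where $C$ is an absolute constant. One can take $C=1200$.
\end{theo}

The obstacle is a long martingale with very small increments. The hypothesis on length $d$ yields a value function which satisfies the dynamic programming inequality only up to an additive defect. That defect is paid at every step, however small the step is. We need a regularisation which makes the defect quadratic in the size of the step, and which changes the value function by no more than the order of $d$ defects.

\subsection{Background results and regularisation}\label{subsec:reg}

Replacing $X$ by $X/\ker u$ and $Y$ by $u(X)$ changes none of the constants. Indeed, one can lift the finitely many values of the $\xi_k$ (for type) or of $f_n$ (for cotype) with almost the same norms. So we assume that $u$ is the identity of $\R^d$, equipped with two norms $\|\cdot\|_X$ and $\|\cdot\|_Y$. If $f$ and $g$ are dyadic martingales with coefficients $\xi_k$ and $\zeta_k$, then
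\begin{equation}\label{eq:pair}
\E\langle f_n,g_n\rangle=\sum_{k=0}^n\E\langle\xi_k,\zeta_k\rangle .
\end{equation}
Thus the maps $(\xi_k)\mapsto f_n$ and $g_n\mapsto(\zeta_k)$ are adjoint, and
\begin{equation}\label{eq:dual}
T_p^{(n)}(u)=C_q^{(n)}(u^*).
\end{equation}

Let $K$ be the unit ball of $Y^*$, and let $c:\R^d\to[0,\infty)$ be continuous with $c(0)=0$. For $x\in K$ we define the value function
\[
v_n(x)=\max\ \E\sum_{k=1}^nc(\zeta_k),
\]
the maximum being over all $K$-valued dyadic martingales $g_k=x+\sum_{j\le k}\eps_j\zeta_j$ of length $n$. By compactness, $v_n$ is upper semicontinuous. Fix $M>0$ such that $v_d\le M$ on $K$, and set
\[
\kappa=\frac Md,\qquad \bar v=\frac1d\sum_{n=0}^{d-1}v_n .
\]

\begin{prop}\label{prop:dpp}
We have $0\le\bar v\le M$ and, whenever $x\pm\zeta\in K$,
\begin{equation}\label{eq:dpp}
c(\zeta)+\tfrac12\big(\bar v(x+\zeta)+\bar v(x-\zeta)\big)\le\bar v(x)+\kappa .
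\end{equation}
\end{prop}

\begin{proof}
Clearly $0=v_0\le v_1\le\dots\le v_d\le M$. Taking $\zeta$ as the first step and continuing optimally gives
\[
c(\zeta)+\tfrac12\big(v_n(x+\zeta)+v_n(x-\zeta)\big)\le v_{n+1}(x).
\]
The average of the right-hand side over $0\le n<d$ is $\bar v(x)+v_d(x)/d$.
\end{proof}

We regularise by a logarithmic Laplace transform whose temperature equals the defect:
\[
\Lambda(y)=\kappa\log\int F_y(x)\dd x,\qquad
F_y(x)=\mathbf 1_K(x)\exp\frac{\langle y,x\rangle+\bar v(x)}{\kappa}.
\]
The function $\Lambda$ is smooth on $\R^d$. When $\bar v=0$ it is, up to scaling, the conjugate of the entropic barrier of \cite{BE15}. We estimate it by the Pr\'ekopa--Leindler inequality: if $F,G,H\ge0$ are measurable and $H(\frac{a+b}2)\ge\sqrt{F(a)G(b)}$ for all $a,b\in\R^d$, then $(\int H)^2\ge\int F\int G$. For exactly uniformly convex potentials this use of the inequality goes back to \cite{Mau91,BL00}, and the resulting smoothness of the transform appears in \cite{GLLST}. The point of (iii) below is that the additive defect does no harm. We write
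\[
c^*(\xi)=\sup_\zeta\big(\langle\xi,\zeta\rangle-c(\zeta)\big),\qquad
D_\xi\Lambda(y)=\tfrac12\big(\Lambda(y+\xi)+\Lambda(y-\xi)\big)-\Lambda(y).
\]

\begin{prop}\label{prop:lap}
For all $y,\xi\in\R^d$:
\begin{enumerate}
\item[(i)] $\Lambda(y)-\Lambda(0)\ge\frac12\|y\|_Y-3M$;
\item[(ii)] $D_\xi\Lambda(y)\le c^*(\xi)+\kappa$;
\item[(iii)] if $c^*(\xi)\le\kappa$, then $D_{t\xi}\Lambda(y)\le6\kappa t^2$ for every $t\in\R$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Choose $x_0\in K$ with $\langle y,x_0\rangle=\|y\|_Y$. On the set $\frac34x_0+\frac14K\subset K$ we have $\langle y,x\rangle\ge\frac12\|y\|_Y$. Hence
\[
\Lambda(y)\ge\tfrac12\|y\|_Y+\kappa\log(4^{-d}|K|),\qquad \Lambda(0)\le M+\kappa\log|K| .
\]
The claim follows because $\kappa d=M$ and $1+\log4<3$.

(ii) By \eqref{eq:dpp}, for all $x$ and $\zeta$,
\[
\sqrt{F_{y+\xi}(x+\zeta)\,F_{y-\xi}(x-\zeta)}
\le F_y(x)\exp\frac{\langle\xi,\zeta\rangle-c(\zeta)+\kappa}{\kappa}
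\le F_y(x)\exp\frac{c^*(\xi)+\kappa}{\kappa}.
\]
Apply the Pr\'ekopa--Leindler inequality and take logarithms.

(iii) Let $Z,Z'$ be independent with density proportional to $F_y$, and put $W=\langle\xi,Z-Z'\rangle/\kappa$. Since $W$ is symmetric, (ii) gives
\[
\E\cosh W=\E e^W=\exp\big(2D_\xi\Lambda(y)/\kappa\big)\le e^4 .
\]
The function $s\mapsto\cosh\sqrt s$ is convex, so $\E W^2\le(4+\log2)^2<24$. Consequently
\[
\partial_\xi^2\Lambda(y)=\kappa^{-1}\operatorname{Var}\langle\xi,Z\rangle=\tfrac12\kappa\,\E W^2\le12\kappa .
\]
This holds at every $y$, and Taylor's formula completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}
The lower bounds are trivial, and by \eqref{eq:dual} it is enough to treat type. We normalise so that $T_p^{(d)}(u)=1$. In particular $\|\cdot\|_Y\le\|\cdot\|_X$.

\step{1}{Upper bound on the second differences of $\Lambda$.}
Take $c(\zeta)=\|\zeta\|_{X^*}^q$. By \eqref{eq:dual} we may take $M=1$. Moreover $c^*(\xi)\le\|\xi\|_X^p$.

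If $\|\xi\|_X^p\ge\kappa$, Proposition \ref{prop:lap}(ii) gives $D_\xi\Lambda\le2\|\xi\|_X^p$. Otherwise $\xi=t\xi'$ with $\|\xi'\|_X^p=\kappa$ and $0\le t<1$, and (iii) gives $D_\xi\Lambda\le6\kappa t^2\le6\kappa t^p$. In both cases
\begin{equation}\label{eq:smooth}
D_\xi\Lambda(y)\le6\|\xi\|_X^p .
\end{equation}

\step{2}{An $L^1$ bound for martingales of any length.}
Let $f$ be a dyadic martingale of arbitrary length $n$ with $f_0=0$. Since $\E\Lambda(f_k)-\E\Lambda(f_{k-1})=\E D_{\xi_k}\Lambda(f_{k-1})$, Proposition \ref{prop:lap}(i) and \eqref{eq:smooth} give
\[
\tfrac12\E\|f_n\|_Y-3\le\E\Lambda(f_n)-\Lambda(0)\le6\sum_{k=1}^n\E\|\xi_k\|_X^p .
\]
Rescaling $f$ so that the last sum equals one, we obtain
\begin{equation}\label{eq:L1}
\E\|f_n\|_Y\le18\Big(\sum_{k=1}^n\E\|\xi_k\|_X^p\Big)^{1/p}.
\end{equation}

\step{3}{A distributional inequality.}
We use the good-$\lambda$ method of \cite{BG70}. Let $f^*=\max_k\|f_k\|_Y$ and $S_k=(\sum_{j=1}^k\|\xi_j\|_X^p)^{1/p}$, and note that $S_k$ is predictable. Fix $\lambda>0$ and put $\delta=1/145$. Let $\tau$ and $\tau'$ be the first times at which $\|f_k\|_Y$ exceeds $\lambda$ and $2\lambda$, respectively, and set
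\[
h=\sum_{k=1}^n\eps_k\xi_k\mathbf 1_{\{\tau<k\le\tau',\ S_k\le\delta\lambda\}} .
\]
Applying \eqref{eq:L1} conditionally on $\F_\tau$ gives $\E\|h\|_Y\le18\delta\lambda\,\PP(f^*>\lambda)$. On the event $\{f^*>2\lambda,\ S_n\le\delta\lambda\}$ we have $h=f_{\tau'}-f_\tau$ and $\|f_\tau\|_Y\le(1+\delta)\lambda$, so $\|h\|_Y\ge(1-\delta)\lambda$. Since $18\delta/(1-\delta)=1/8$, Markov's inequality yields
\[
\PP(f^*>2\lambda)\le\tfrac18\PP(f^*>\lambda)+\PP(S_n>\delta\lambda).
\]

\step{4}{Conclusion.}
Integrating against $p\lambda^{p-1}\dd\lambda$ and using $2^{-p}\ge\frac14$, we find $\E(f^*)^p\le8\cdot145^p\,\E S_n^p$. Thus $\|f_n\|_{L^p(Y)}\le1160\|S_n\|_{L^p}$. A nonzero initial value adds at most $\|\xi_0\|_X$ to the left-hand side, so $T_p(u)\le1161$.\qed

\subsection{The minimal length and comparison with \cite{TJ79}}\label{subsec:sharp}

The triangle and H\"older inequalities give $T_p^{(n)}(X)\le(n+1)^{1/q}$ for every $X$. The unit vector basis gives $T_p(\ell_1^d)\ge d^{1/q}$. Hence an estimate $T_p(\ell_1^d)\le CT_p^{(n)}(\ell_1^d)$ forces $n+1\ge C^{-q}d$. By \eqref{eq:dual}, the same holds for the cotype of $\ell_\infty^d$. So for each fixed exponent the length in Theorem \ref{theo:main} has the smallest possible order.

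The type and cotype results of \cite{TJ79} rest on the exponent 2 and on the rotation invariance of Gaussian sums, which allows many vectors to be replaced by few. Martingale differences cannot be recombined in this way, since each depends on the preceding ones. In the proof above no martingale is shortened. The dimension enters only through the volume ratio $4^{-d}$ in Proposition \ref{prop:lap}(i), which is why the result is uniform in $p$ and $q$.

\section{Consequences for regret and extension to the UMD constant}\label{sec:cons}

Section \ref{subsec:regret} applies Proposition \ref{prop:lap} with a different reward $c$. Section \ref{subsec:umd} keeps the averaged value function but changes the regularisation, and Section \ref{subsec:burk} shows how fast the convergence can be.

\subsection{The minimax regret at finite horizons}\label{subsec:regret}

In the setting of Section \ref{subsec:reg}, let $R_n$ be the supremum of $\E\|f_n\|_Y$ over dyadic martingales with $f_0=0$ and $\|\xi_k\|_X\le1$. Consider $n$ rounds of online linear optimisation, with actions in $K$ and losses in the unit ball of $X$. The minimax cumulative regret lies between $R_n$ and $2R_n$ \cite[Theorem 4]{SST11}. The next result shows that its asymptotic regime begins at $n=d$ at the latest.

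\begin{prop}
For all $n\ge d$, we have $\frac12\sqrt{n/d}\,R_d\le R_n\le18\sqrt{n/d}\,R_d$.
\end{prop}

\begin{proof}
Take $c=\|\cdot\|_{X^*}$. Choosing norming vectors $\xi_k$ in \eqref{eq:pair} shows that $M=R_d$ is admissible. Since $c^*=0$ on the unit ball of $X$, Proposition \ref{prop:lap}(i) and (iii) give $\frac12tR_n\le3R_d+6nt^2R_d/d$ for all $t>0$. The choice $t=\sqrt{d/n}$ proves the upper bound.

The lower bound is the blocking argument of \cite{BPS09}. Form $d$ blocks of $m=\lfloor n/d\rfloor$ signs. Let $\Sigma_j$ be the sum of the $j$th block and $\eps_j'$ its sign, with ties broken by the first entry of the block. Given a martingale of length $d$, use the coefficient $\xi_j(\eps_1',\dots,\eps_{j-1}')$ throughout block $j$. Conditioning on $(\eps_j')$ and using Khintchine's inequality, we get $R_n\ge\E|\Sigma_1|\,R_d\ge\sqrt{m/2}\,R_d$. Finally $m\ge n/(2d)$.
\end{proof}

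\subsection{Approximation of the UMD constant}\label{subsec:umd}

\begin{theo}\label{theo:umd}
For $1<p<\infty$ there is $c_p<\infty$ such that, for every $d$-dimensional normed space $X$ and all $n\ge c_pd^2$,
\[
\beta_p^{(n)}(X)\le\beta_p(X)\le\Big(1+c_p\big(d^2/n\big)^{1/4}\Big)\beta_p^{(n)}(X).
\]
\end{theo}

The value functions below are those of Burkholder's method \cite{Bur84}. We mollify an approximate dynamic programming inequality and then expand along an arbitrary martingale. This technique is due to Krylov \cite{Kry99}; see \cite{BJ07} for a version with an additive defect.

\begin{proof}
The transform in \eqref{eq:umd} is self-adjoint, so by passing to $X^*$ we may assume $p\le2$. By John's theorem we may take $X=\R^d$ with $\|x\|\le|x|\le\sqrt d\,\|x\|$, where $|\cdot|$ is the Euclidean norm. Put
\[
\eta=(d^2/n)^{1/4}\le1,\qquad\gamma=(1+\eta)\beta_p^{(n)}(X)\ge1 .
\]
Constants $C$ depend only on $p$.

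\step{1}{An approximate dynamic programming inequality.}
For $z=(x,y)\in\R^{2d}$ let
\[
N(z)=\gamma\|x\|+\|y\|,\qquad U_0(z)=\|y\|^p-\gamma^p\|x\|^p,\qquad U_k(z)=\sup\E\,U_0(x+f_k,y+g_k).
\]
The supremum is over pairs as in \eqref{eq:umd} with $\xi_0=0$, so $U_k$ is lower semicontinuous. Let $k\le n$ and $s=\gamma\|x+f_k\|_{L^p}$. Then $\|y+g_k\|_{L^p}\le N(z)+s/(1+\eta)$. By convexity, the $p$th power of the right-hand side is at most $2N(z)^p/\eta+s^p$. Hence
\begin{equation}\label{eq:Ubound}
-N^p\le U_0\le U_k\le2N^p/\eta .
\end{equation}
Let $U=\frac1n\sum_{k=0}^{n-1}U_k$ and $\mathcal D=\{(\xi,\pm\xi):\xi\in\R^d\}$. Averaging as in Proposition \ref{prop:dpp} gives
\begin{equation}\label{eq:Udpp}
\tfrac12\big(U(z+\zeta)+U(z-\zeta)\big)\le U(z)+\kappa N(z)^p\quad\text{for }\zeta\in\mathcal D,\qquad\kappa=\frac3{\eta n}=\frac{3\eta^3}{d^2}.
\end{equation}

\step{2}{An estimate on lines.}
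Fix $z$ and $\zeta\in\mathcal D$, and put $\psi(t)=U(z+t\zeta)$. We use the usual argument for approximately midconcave functions (see \cite{NN93}). For $T\ge1$, let $\ell$ be the affine function equal to $\psi$ at $\pm T$, and let $m=\sup_{[-T,T]}(\ell-\psi)<\infty$. Every point of $[-T,T]$ is the midpoint of an endpoint and another point of the interval. So \eqref{eq:Udpp} gives $m\le m/2+\kappa(N(z)+TN(\zeta))^p$, and therefore
\[
\psi(T)+\psi(-T)-\psi(t)-\psi(-t)\le4\kappa\big(N(z)+TN(\zeta)\big)^p\qquad\text{for }0\le t\le1\le T .
\]
Let $\varphi$ be the standard Gaussian density. Then $\varphi''$ is even, negative on $(0,1)$ and positive on $(1,\infty)$, and $\int_0^\infty\varphi''=0$. Integrating the last inequality against $|\varphi''(t)|\varphi''(T)$ yields
\begin{equation}\label{eq:line}
\int_\R U(z+t\zeta)\varphi''(t)\dd t\le C\kappa\big(N(z)+N(\zeta)\big)^p .
\end{equation}

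\step{3}{Regularisation at scale $r$.}
Let $G$ be a standard Gaussian vector in $\R^{2d}$. For $r>0$ define
\[
W_r(z)=\E\,U(z+\sigma G),\qquad\sigma=\frac{\eta r}{\gamma\sqrt d}.
\]
This function is smooth in $(r,z)$. Since $N\le\sqrt2\gamma|\cdot|$, we have $\E N(\sigma G)^2\le4\eta^2r^2$.

Suppose that $N(z)\le r$, and let $e\in\mathcal D$ with $|e|=1$. We condition on the component of $G$ orthogonal to $e$ and apply \eqref{eq:line} with $\zeta=\sigma e$. This gives $\partial_e^2W_r(z)\le C\kappa\sigma^{-2}r^p$. Moreover $\partial_rW_r=\sigma^2r^{-1}\Delta W_r$, and $\mathcal D$ contains an orthonormal basis of $\R^{2d}$. Inserting the values of $\kappa$ and $\sigma$, we obtain
\begin{equation}\label{eq:Wder}
\partial_e^2W_r(z)\le C\eta\,d^{-1}\gamma^2r^{p-2},\qquad\partial_rW_r(z)\le C\eta\,r^{p-1}\qquad\text{if }N(z)\le r .
\end{equation}
From \eqref{eq:Ubound} and $|U_0(z+w)-U_0(z)|\le C(N(z)+N(w))^{p-1}N(w)$ we also get
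\begin{equation}\label{eq:Wval}
W_r(0)\le Cr^p,\qquad W_r(z)\ge U_0(z)-C\eta\,r^p\qquad\text{if }N(z)\le r .
\end{equation}

\step{4}{Conclusion.}
Let $z_k=(f_k,g_k)$ be as in \eqref{eq:umd}, of arbitrary length $L$. After multiplying by one additional initial sign we may assume $z_0=0$. Put $\zeta_k=(\xi_k,\theta_k\xi_k)$, fix $r_0>0$, and define the predictable scales
\[
r_k=\max\{r_{k-1},\,N(z_{k-1})+N(\zeta_k)\}.
\]
Then $N(z_{k-1})\le r_{k-1}$, and $N\le r_k$ on the segment with endpoints $z_{k-1}\pm\zeta_k$. By \eqref{eq:Wder} and Taylor's formula,
\begin{equation}\label{eq:onestep}
\E W_{r_k}(z_k)-\E W_{r_{k-1}}(z_{k-1})\le C\eta\,\E\big[r_k^p-r_{k-1}^p+d^{-1}\gamma^2r_k^{p-2}|\xi_k|^2\big].
\end{equation}
Now $r_k\ge\gamma d^{-1/2}(|f_{k-1}|+|\xi_k|)$, and the Hessian of $|x|^p$ is at least $p(p-1)|x|^{p-2}I$. As $p\le2$, it follows that
\[
\sum_{k=1}^Ld^{-1}\gamma^2\,\E\,r_k^{p-2}|\xi_k|^2\le C\gamma^pd^{-p/2}\sum_{k=1}^L\E\big(|f_k|^p-|f_{k-1}|^p\big)\le C\gamma^p\,\E\|f_L\|^p .
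\]
Also $r_L\le r_0+3\max_kN(z_k)$. We sum \eqref{eq:onestep}, use \eqref{eq:Wval} and Doob's inequality, and let $r_0\to0$. The result is
\[
\E\|g_L\|^p-\gamma^p\,\E\|f_L\|^p\le C\eta\big(\E\|g_L\|^p+\gamma^p\,\E\|f_L\|^p\big).
\]
If $c_p$ is large, then $C\eta\le\frac12$, and so $\beta_p(X)\le(1+4C\eta)\gamma$.
\end{proof}

A power of $d$ is necessary in Theorem \ref{theo:umd}. Indeed, $\beta_p^{(n)}(X)\le2n+1$ for every $X$, whereas Qiu \cite{Qiu12} constructs spaces of dimension $4^k$ with $\beta_p\ge(3/2)^k$.

\subsection{The maximal rate: Burkholder's inequality with $n$ steps}\label{subsec:burk}

Let $\mu_n(p)$ be the least constant in
\[
\Big\|\sum_{k=1}^n\theta_kd_k\Big\|_{L^p}\le\mu_n(p)\Big\|\sum_{k=1}^nd_k\Big\|_{L^p},
\]
for real martingale differences $d_k$ on arbitrary filtrations and constant signs $\theta_k$. Burkholder \cite{Bur84} proved that $\sup_n\mu_n(p)=\beta_p(\R)=p^*-1$, where $p^*=\max\{p,p/(p-1)\}$.

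\begin{theo}\label{theo:burk}
For $1<p<\infty$, as $n\to\infty$,
\[
\mu_n(p)=p^*-1-\frac{3(p^*-2)\sqrt{p^*-1}}{\sqrt2\;n}+o\Big(\frac1n\Big).
\]
\end{theo}

Splitting each dyadic step according to its predictable sign gives $\beta_p^{(n)}(\R)\le\mu_{2n+1}(p)$. So for $p\ne2$ no rate better than $1/n$ is possible in Theorem \ref{theo:umd}, even when $d=1$. The proof counts the steps of a recursion near a degenerate fixed point, as de Bruijn \cite{dB63} did for Carleman's inequality.

\begin{proof}
The case $p=2$ is trivial, and by duality we assume $p>2$. Fix $\gamma=p-1-\delta>1$ with $\delta>0$.

\step{1}{Reduction to one variable.}
We may assume that the martingales are simple, that $\E d_1=0$ (multiply by an independent sign), and that the $\theta_k$ alternate (merge equal neighbours). Define
\[
B_0(x,y)=|x+y|^p-\gamma^p|x-y|^p,\qquad B_{k+1}(x,y)=\sup\E\,B_k(y+\xi,x),
\]
with the supremum over simple centred $\xi$. These functions are even, $p$-homogeneous and nondecreasing in $k$, and $\gamma\ge\mu_n(p)$ exactly when $B_n(0,0)\le0$.

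Put $w_k=B_k(1,\cdot)$, $h_k=B_k(\cdot,1)$, $V=w_0=h_0$, and $Rw(t)=|t|^pw(1/t)$. Then $h_k=Rw_k$ away from $0$, and $w_{k+1}$ is the concave envelope of $h_k$. By homogeneity,
\begin{equation}\label{eq:nu}
\gamma\ge\mu_n(p)\iff n\le\nu+1,\qquad\text{where }\nu=\sup\{k:w_k(0)\le0\}.
\end{equation}

Define $\bar t\in(0,1)$ by $(1+\bar t)/(1-\bar t)=\gamma^{p/(p-2)}$. The function $V$ is convex on $[\bar t,1/\bar t]$ and strictly concave on either side. For $t\le\bar t$, write its tangent at $t$ as $\ell_t(s)=b(t)s-a(t)$. Then $b(t)>0$, the value $\ell_t(s)$ is strictly decreasing in $t$ while $t<s$, and $\ell_{-1}(0)>0$. Set
\[
e(t)=p-2-p\,\frac{a(t)}{b(t)},\qquad\text{so that}\qquad e'=-\frac{pVV''}{(V')^2}.
\]
Thus $e$ decreases up to the zero $\tau=(\gamma-1)/(\gamma+1)<\bar t$ of $V$, and increases afterwards. Direct computation gives, as $\delta\to0$,
\begin{equation}\label{eq:e}
e(\tau)=\frac{2\delta}{\gamma+1}>0,\qquad\frac{e''(\tau)}p=-\frac{V''(\tau)}{V'(\tau)}\longrightarrow\frac{p(p-2)}2 .
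\end{equation}

\step{2}{The recursion.}
Call $k\ge1$ \emph{regular} if $w_k$ is $C^1$ and there are $t_k\le\bar t$ and $s_k>1$ such that $w_k=\ell_{t_k}$ on $[t_k,s_k]$, $w_k=h_{k-1}$ elsewhere, and $w_k=V$ on $[-1,t_k]$. The index $1$ is regular, with $s_1\ge1/\bar t$. Suppose that $1,\dots,k$ are regular, and that $t_k>0$ or $k<\nu$. We claim that $k+1$ is regular, that $t_{k+1}<t_k$, and that $\ell_{t_{k+1}}$ is tangent to $R\ell_{t_k}$ at $s_{k+1}$.

In both cases $w_k(0)\le0$, so $t_k>-1$. Write $a=a(t_k)$ and $b=b(t_k)$. Let $T=1/t_k$ if $t_k>0$, and $T=\infty$ otherwise. The function $h_k$ is $C^1$ and has the following form.
\begin{itemize}
\item On $(-\infty,-1]$ it consists of pieces of $V$ and, if $t_k<0$, of $-b|t|^{p-1}-a|t|^p$ with $a=-w_k(0)\ge0$. It is concave there.
\item On $[-1,1/s_k]$ it equals $w_{k-1}$ and is concave. At $0$ the equality follows from Jensen's inequality and $w_{k-1}(0)\le0$.
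\item On $[1/s_k,T)$ it equals $R\ell_{t_k}(t)=bt^{p-1}-at^p$. Its second derivative at $1$ is $(p-1)b\,e(t_k)>0$, and changes sign at most once, from plus to minus.
\item On $[T,\infty)$ it equals $V$ and is concave.
\end{itemize}
If $T=\infty$, then $k<\nu$, and the finiteness of $w_{k+1}(0)$ forces $a>0$. So $h_k(t)/|t|\to-\infty$ as $|t|\to\infty$. Hence $w_{k+1}$ is obtained from $h_k$ by inserting a single bitangent $\ell$, with contact points $t_{k+1}\le1/s_k$ and $s_{k+1}>1$. Moreover $\ell(1)>h_k(1)=w_k(1)$.

If $t_{k+1}\le-1$, then $w_{k+1}(0)\ge\ell_{-1}(0)>0$. In that case $t_k>0$, and $h_k=V$ on $(-\infty,-1]$. If $t_{k+1}>-1$, the inequality $\ell(1)>w_{k-1}(1)$ excludes contact on the affine piece of $w_{k-1}$. Either way $\ell=\ell_{t_{k+1}}$, and $\ell(1)>\ell_{t_k}(1)$ gives $t_{k+1}<t_k$. Finally $s_{k+1}<T$, since otherwise $\ell$ would be the bitangent $\ell_{t_1}$ of $V$. This proves the claim.

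With $s=s_{k+1}$, $\lambda=b(t_{k+1})/b(t_k)>1$ and $\omega(s)=s^{p-1}-(p-1)s+p-2\ge0$, the two tangency conditions read
\begin{equation}\label{eq:rec}
e(t_k)=\omega(1/s)+(\lambda-1)s^{1-p},\qquad e(t_{k+1})=\omega(s)-(1-\lambda^{-1})s^{p-1}.
\end{equation}
For $y=\log s>0$ we also have
\begin{equation}\label{eq:sinh}
\omega(s)-\omega(1/s)=2\sinh\big((p-1)y\big)-2(p-1)\sinh y>0 .
\end{equation}

\step{3}{The size of the steps.}
We consider steps $k\to k+1$ as in 2), along an arbitrary sequence $\delta\to0$, with $k$ allowed to depend on $\delta$.

\smallskip
(a) \emph{If $t_k-\tau\to0$, then}
\[
t_k-t_{k+1}\sim A\,e(t_k)^{3/2},\qquad A=\frac{p-1}3\Big(\frac2{(p-1)(p-2)}\Big)^{3/2}.
\]
Indeed $e(t_k)\to0$, so the first equation in \eqref{eq:rec} gives $s\to1$ and $\lambda\to1$. Hence $t_k-t_{k+1}\to0$. By \eqref{eq:e}, $\lambda-1\sim\frac12p(p-2)(t_k-t_{k+1})$, and $e(t_{k+1})-e(t_k)=o(\lambda-1)$ because $e'(\tau)=0$. Subtracting the equations \eqref{eq:rec} and using \eqref{eq:sinh}, we get $\lambda-1\sim\frac16p(p-1)(p-2)y^3$. The first equation then gives $e(t_k)\sim\frac12(p-1)(p-2)y^2$, and (a) follows. In particular,
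\begin{equation}\label{eq:count}
\int_{t_{k+1}}^{t_k}e(t)^{-3/2}\dd t\longrightarrow A .
\end{equation}

(b) \emph{If $t_k-t_{k+1}\to0$, then $t_k-\tau\to0$.}
Here $\lambda\to1$, and the second equation in \eqref{eq:rec} keeps $s$ bounded. Any limit point of $s$ satisfies $\omega(s)=\omega(1/s)$, so it equals $1$ by \eqref{eq:sinh}. Thus $e(t_k)\to0$, which proves (b).

\smallskip
(c) \emph{Suppose that $k=0$ or $t_k\ge\tau$, and that $\limsup(t_{k+1}-\tau)\le0$. Then $k\ge1$ eventually, and $t_k-\tau\to0$.}
The lines $\ell_\tau$ converge to a positive multiple $\ell_*$ of $s-1+2/p$. The difference $R\ell_*-\ell_*$ vanishes at $1$ together with its derivative and is strictly concave on $(1,\infty)$, so it is negative there. By Bernoulli's inequality,
\[
\ell_*(1)=2^pp(1-1/p)^{p-1}>2^p=V(1).
\]
For small $\delta$ we have $w_k\le\ell_\tau$ on $(0,1]$. For $k\ge1$ this is concavity. For $k=0$ it follows from the shape of $V$ and $V(1)<\ell_\tau(1)$. With $t'=\max\{t_{k+1},\tau\}$ and $s=s_{k+1}$ we obtain
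\[
\ell_{t'}(s)\le\ell_{t_{k+1}}(s)=s^pw_k(1/s)\le R\ell_\tau(s).
\]
Since $\ell_{t'}\to\ell_*$ and $R\ell_*$ has a negative leading coefficient, this forces $s\to1$ and $w_k(1/s)\to\ell_*(1)$. That is impossible for $k=0$. For $k\ge1$, the bounds $w_k(1/s)\le\ell_{t_k}(1)\le\ell_\tau(1)$ give $t_k-\tau\to0$.

\step{4}{Conclusion.}
Fix a small $\rho>0$, and let $\delta$ be small. By (c), there is $\rho'\in(0,\rho)$, independent of $\delta$, such that $t_1\ge\tau+\rho'$ and such that $t_k\ge\tau+\rho$ implies $t_{k+1}\ge\tau+\rho'$. By (b), only $O_\rho(1)$ steps start outside $[\tau-\rho,\tau+\rho]$. By (a), each step that starts inside this interval ends at a positive point, and satisfies \eqref{eq:count} up to an error that tends to $0$ with $\rho$.

So the sequence $(t_k)$ crosses $[\tau-\rho,\tau+\rho']$ while $t_k>0$, and hence while $w_k(0)=V(0)<0$. On the other hand, all $1\le k\le\nu$ are regular with $t_k\in(-1,\bar t]$. By \eqref{eq:e} and $\int_\R(\alpha+\alpha't^2)^{-3/2}\dd t=2/(\alpha\sqrt{\alpha'})$, the integrals of $e^{-3/2}$ over $[\tau-\rho,\tau+\rho']$ and over $[-1,\bar t]$ are both asymptotic to $2/(\delta\sqrt{p-2})$. Letting $\delta\to0$ and then $\rho\to0$, we conclude that
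\[
\delta\nu\longrightarrow\frac2{A\sqrt{p-2}}=\frac{3(p-2)\sqrt{p-1}}{\sqrt2}.
\]
The theorem now follows from \eqref{eq:nu}.
\end{proof}

\section{Discussion and conclusions}

Dyadic martingales with $d$ steps determine the martingale type and cotype constants of a rank $d$ operator up to an absolute factor, and $\ell_1^d$ and $\ell_\infty^d$ show that the order $d$ is needed. Adapted increments therefore require no more steps than Gaussian sums require vectors in \cite{TJ79}.

For the UMD constant, Theorem \ref{theo:umd} reduces the computation, to any prescribed relative accuracy, to finitely many operator norms on a space of explicit finite dimension. We do not claim that the exponents in that theorem are optimal. The length needed for a constant factor lies between $d^{0.29}$ and $d^2$. For $p\ne2$, the worst rate in fixed dimension lies between $n^{-1/4}$ and $n^{-1}$. Both gaps remain open.

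\end{document}
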